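\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pg}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\title{Solving the univalence constraints of\\ Toda field theories on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the constraints that make a Toda field single--valued on a punctured Riemann surface with fixed complex structure, for every simple Lie algebra. Let $b\ge2$ be the first Betti number of the surface, $B$ a Borel subgroup and $h$ the Coxeter number. We construct $b\dim B$ modes of the Drinfeld--Sokolov connection, with poles of order less than $12hb$, such that every homomorphism from the fundamental group to $B$ is obtained as the monodromy by adjusting these modes alone. All the other modes may be held at arbitrary values. No smaller number of modes suffices, and for one or two punctures the pole order is optimal up to an absolute constant. As a consequence, single--valued Toda fields with finitely many Krichever--Novikov modes exist for every intertwiner of the two chiralities and every monodromy compatible with it.
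\end{abstract}

\section{Introduction}

Solutions of the Toda equations can be assembled from a chiral and an antichiral Drinfeld--Sokolov (DS) linear system \cite{LS,DS}. On a cylinder this leads to a description of the theory by free oscillators \cite{ABBP}. In higher genus each handle adds monodromy, and the oscillators have to be tuned so that the monodromies of the two chiralities cancel.

The conditions for this cancellation were found by Aldrovandi and Bonora \cite{AB}. They expand the DS connection in Krichever--Novikov (KN) modes \cite{KN} on a surface of genus $g$ with two punctures. For the Liouville theory they obtain $2g+1$ linear and $4g$ transcendental constraints, and they extend the analysis to $sl_n$. They also note a second, non--standard set of conditions, which arises when the matrix joining the chiralities has no Gauss factorization. They do not solve the constraints. It remains to find out which monodromies occur, how many modes are needed to produce them, and which modes are left free. The later papers \cite{Zu,A} concern other aspects of the global geometry of these systems, which are now usually called Miura opers \cite{F}.

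The closest existence theorems come from function theory. An $sl_2$ DS system with trivial monodromy and no poles away from the punctures amounts to a holomorphic function without critical points. Gunning and Narasimhan \cite{GN} constructed such a function on every open Riemann surface, and Kusunoki and Sainouchi \cite{KS} allowed its differential to have prescribed periods. Forstneri\v c and Ohsawa \cite{FO} showed that on a punctured compact surface both results hold with finite order of growth. In our language they realize the unipotent $sl_2$ monodromies with finitely many modes. Their proof uses Mergelyan approximation and gives no bound on the number of modes. The holonomies of affine structures have also been determined in many cases \cite{Gh,LF,FG}, but there the complex structure is allowed to vary.

In this paper the complex structure is fixed, the Lie algebra and the monodromy are arbitrary, and we determine the number of modes exactly. From \cite{FO,AF} we take the principle of correcting an approximate solution by means of a submersive family. The approximate solution is produced here by steepest descent, with one degenerate saddle point on each generator of the fundamental group. A contraction of the Lie algebra then makes it possible to use just one mode for each equation. Our results concern the classical theory only.

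Section 2 fixes the notation and states the problem. In section 3 we select the modes, and in section 4 we compute the monodromy when two of them are large. Section 5 applies the result to the Toda fields. Appendix A constructs a meromorphic function of bounded degree that is real on a spine of the surface. Appendix B treats the integral that models a saddle point.

With $b$, $B$ and $h$ as in the abstract, our results are the following:
1) a set of $b\dim B$ modes whose adjustment realizes every $B$--valued monodromy, in infinitely many nondegenerate ways, for arbitrary values of the other modes (subsection 4.3);
2) the bound $12hb$ on their pole orders, valid for all complex structures, together with lower bounds for the number of modes and for the pole order (subsections 3.3 and 4.4);
3) the solvability of the univalence constraints in every Bruhat cell, and their independence at the solutions obtained (section 5).

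\section{The DS system on a punctured surface}

Let $X$ be a compact Riemann surface of genus $g$, $Y\subset X$ a set of $s\ge1$ points, and $X'=X\setminus Y$. We assume
\[
b=2g+s-1\ge2 .
\]
The case studied in \cite{AB} is $Y=\{P_+,P_-\}$, $b=2g+1$. We fix a spin structure, a base point $Q_0\in X'$ and a coordinate at $Q_0$. The group $\pi_1=\pi_1(X',Q_0)$ is free of rank $b$.

Let $G$ be a simply connected complex simple group of rank $r$, with Cartan subgroup $H$ and opposite Borel subgroups $B=HN$ and $B_-$. The Lie algebras of $G,H,N$ are $\g,\hg,\n$. We put $E_\pm=\sum_iE_{\pm\alpha_i}$, the sums of the Chevalley generators, and define $\rho\in\hg$ by $\alpha_i(\rho)=1$ for all simple roots. Since $2\rho$ is a sum of coroots, $\exp(4\pi i\rho)=1$.

\subsection{The linear system and its monodromy}

In a local coordinate the chiral DS system is
\begin{equation}
\partial\Q=(\pg-E_+)\Q , \label{DS}
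\end{equation}
where $\pg$ takes values in $\hg$. Under a change of coordinate
\[
\Q_\alpha=\Big(\frac{dz_\alpha}{dz_\beta}\Big)^{\rho}\Q_\beta,\qquad
\pg_\alpha dz_\alpha=\pg_\beta dz_\beta+\rho\,d\log\frac{dz_\alpha}{dz_\beta}.
\]
Following \cite{AB} we write
\[
\pg=\Gamma_0+p,\qquad p\in\Omega ,
\]
where $\Omega$ is the space of holomorphic $\hg$--valued one--forms on $X'$. The reference connection $\Gamma_0$ is meromorphic on $X$ and regular at $Q_0$. Its poles in $X'$, if there are any, are required to be simple, with residues equal to negative even multiples of $\rho$. One choice is $\Gamma_0=-2\rho\,\partial\log\psi$, with $\psi$ a meromorphic spinor that is holomorphic on $X'$ and nonzero at $Q_0$. Adding $\rho$ times a differential of the third kind gives a choice with no poles in $X'$.

Let $\Q(Q_0)=1$, and factorize $\Q=\D\N$ with $\D\in H$ and $\N\in N$. Then
\begin{equation}
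\partial\D=\pg\D,\qquad d\N=-\phi\,\N,\qquad \phi=\Ad(\D^{-1})E_+\,dz . \label{phi}
\end{equation}
The $\n$--valued form $\phi$ does not depend on the coordinate. By the condition on the residues it is holomorphic on the universal cover of $X'$, and the poles of $\Gamma_0$ in $X'$ cause no monodromy. Continuation along a loop $\gamma$ turns $\Q$ into $\Q T_\gamma$, where
\begin{equation}
T_\gamma=\D_\gamma\N_\gamma,\qquad \D_\gamma=\D^0_\gamma\,\exp\oint_\gamma p . \label{T}
\end{equation}
Here $\D_\gamma$ and $\N_\gamma$ are the values at the end of the loop, and $\D^0_\gamma$ depends only on $\Gamma_0$. With loops composed from right to left, $T$ is a homomorphism. We thus have the monodromy map
\[
\Gamma_0+\Omega\longrightarrow\operatorname{Hom}(\pi_1,B)\cong B^b .
\]
We do not divide by conjugation: our aim is to prescribe the matrices $T_\gamma$ themselves.

\subsection{The problem}

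The univalence constraints are algebraic conditions on the monodromy (see section 5). To solve them we therefore need

{\it
1) to find a subspace $W\subset\Omega$, as small as possible, such that the monodromy map is onto on $\Gamma_0+p+W$ for every $p\in\Omega$;

2) to bound the poles of the elements of $W$ independently of the complex structure;

3) to find, for each monodromy, solutions at which the equations are nondegenerate.}

\section{Construction of the space of modes}

\subsection{Principal components and KN modes}

We recall some results of Kostant \cite{K}. The elements $E_+$ and $\rho$ belong to a principal $sl_2$ subalgebra $\g_1$. Under it $\g$ splits into irreducible modules,
\[
\g=\g_1\oplus\dots\oplus\g_r,\qquad \dim\g_j=2m_j+1,\qquad 1=m_1\le\dots\le m_r=h-1 .
\]
Let $\rho_j$ span the zero weight space of $\g_j$, with $\rho_1=\rho$. The $\rho_j$ form a basis of $\hg$. The elements
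\begin{equation}
(\ad E_+)^i\rho_j,\qquad 1\le i\le m_j, \label{basis}
\end{equation}
form a basis of $\n$, and
\begin{equation}
\sum_j(m_j+1)=\dim B=r(1+h/2). \label{dimB}
\end{equation}

For each $j$ choose any divisor $Y_j\ge Y$ supported on $Y$, of degree $b(m_j+1)-g+1$. Let $V_j$ be the space of differentials with poles bounded by $Y_j$. By the Riemann--Roch theorem
\[
\dim V_j=b(m_j+1).
\]
For two generic punctures, $V_j$ is spanned by $b(m_j+1)$ consecutive KN differentials $\omega^k$, including those with $|k|\le g/2$.

The exact elements of $V_j$ are the differentials of the functions with poles bounded by $Y_j-Y$. This divisor has degree $bm_j+g>2g-2$, so they form a space of dimension $bm_j$.

Given free generators $\gamma_1,\dots,\gamma_b$ of $\pi_1$ and points $Q_1,\dots,Q_b\in X'$ with local coordinates, we associate with a differential $\omega$ the vector
\[
J_j\omega\in\CC^b\oplus\CC^{bm_j}
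\]
consisting of its $b$ periods and of its first $m_j$ Taylor coefficients at each $Q_k$. Since the Wronskian of linearly independent differentials does not vanish identically, vanishing to order $m_j$ at a general point imposes $m_j$ independent conditions on any space of differentials of dimension at least $m_j$. We apply this $b$ times in succession to the exact elements of $V_j$. Hence {\it for $(Q_1,\dots,Q_b)$ outside a proper analytic subset of $(X')^b$, each $J_j$ is an isomorphism on $V_j$.}

\subsection{A system of loops}

Put $n=6b-1$. The following statement is proved in Appendix A.

{\it There are a function $F$, holomorphic on $X'$ with a pole of order $n$ at each point of $Y$, and a graph $\Sigma\subset X'$, such that $F=0$ at the vertices of $\Sigma$ and $F>0$ on its open edges. The graph is a deformation retract of $X'$, has at most $3b-1$ edges, and has $Q_0$ as a vertex.}

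Let $\zeta=e^{2\pi i/h}$. Let $C$ be the contour that comes from infinity to $0$ along the ray $\zeta\RR_+$ and leaves along $\RR_+$. We shall deform $\Sigma$ so that it contains small copies of the corner of $C$.

For small $\eta_0$, each vertex has a disc neighbourhood that $F$ maps onto $\{|F|<\eta_0\}$ with branching at the vertex only. The half--edges at the vertex are distinct lifts of $[0,\eta_0)$. Set
\[
x=F+\eta\zeta,\qquad 0<\eta\ll\eta_0 .
\]
On each half--edge, replace the part $0\le F\le\eta_0/2$ by the lift, with the same endpoints, of the broken line
\[
\eta\zeta\ \to\ 0\ \to\ \eta_0/2\ \to\ \eta_0/2+\eta\zeta
\]
in the $x$--plane. This does not change homotopy classes. The broken line meets the branch value $\eta\zeta$ only at its initial point. Each half--edge therefore passes through one simple zero of $x$, and different half--edges pass through different zeros. Call this set of zeros $Z$. It has at most $6b-2$ points, and for small $\eta$
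\begin{equation}
\re x^{2h}>0\quad\text{on the deformed graph, away from }Z. \label{pos}
\end{equation}

Choose a maximal tree of $\Sigma$ and orient the remaining $b$ edges. They determine free generators $\gamma_1,\dots,\gamma_b$ of $\pi_1$, which we trace along the deformed edges. Let $Q_k\in Z$ be the zero on the first half of the $k$--th of these edges. The loop $\gamma_k$ passes once through $Q_k$, where it follows $C$ in the coordinate $x$. It does not meet $Q_l$ for $l\ne k$, $1\le l\le b$.

We may assume that the $Q_k$ are in general position. Indeed $sn-b>2g-2$, so functions with poles of order at most $n$ on $Y$ take arbitrary values at $b$ distinct points. By adding a small function of this kind to $x$ we can move the zeros $Q_k$ to any sufficiently near positions. Close to each zero we let the path follow the same two rays in the new coordinate. Elsewhere (\ref{pos}) is an open condition, so it persists. From now on the $J_j$ are isomorphisms on the $V_j$, no $Q_k$ is a pole of $\Gamma_0$, and the coordinate at $Q_k$ is $x$.

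\subsection{Two auxiliary differentials}

Near each $Q_k$ we want to reproduce the following model, which is established in Appendix B.

{\it There are $\beta>0$ and $t\in\CC$ such that the function
\begin{equation}
f(\xi)=\int_{\zeta\infty}^\xi e^{v(u)}du,\qquad v(\xi)=-\xi^{2h}+2\beta\xi^h+t\xi , \label{model}
\end{equation}
satisfies
\begin{equation}
\int_Cdf=0,\qquad
\det\Big(\int_C\xi^lf^{i-1}df\Big)_{1\le i,l\le m}\ne0\quad(1\le m\le h-1). \label{moments}
\end{equation}}

We first construct differentials $\omega$ and $\theta_2$, holomorphic on $X'$, with these properties:
\begin{itemize}
\item $\omega$ has periods $(4\pi i,0,0,\dots,0)$, and $\omega=O(x^{2h})dx$ at $Q_1,\dots,Q_b$. The single--valued function $\re\int_{Q_0}\omega$ equals $1$ at these points and $0$ at the other points of $Z$.
\item $\theta_2$ has periods $(0,4\pi i,0,\dots,0)$, and $\theta_2=d\big(2\beta x^h+O(x^{h+1})\big)$ at $Q_1,\dots,Q_b$.
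\end{itemize}
In each case we take an element of $V_1$ with the required periods and add the differential of a function. The function has to be prescribed on a divisor of degree at most $2hb+6b-1$. This can be done with poles of order at most $2hn$ on $Y$, because
\[
2hns-(2hb+6b-1)\ge14b-3>2g-2 .
\]

Now let $\kappa$ be the reciprocal of a large integer and put
\[
\theta_1=-d(x^{2h})+\kappa\omega,\qquad U=\re\int_{Q_0}\theta_1 .
\]
Up to an additive constant, $U$ behaves as follows on the loops. Near $Q_k$ it equals $\kappa-|x|^{2h}+O(\kappa|x|^{2h+1})$. In fixed neighbourhoods of the other points of $Z$ it is at most $\kappa/2$. On the remaining parts it is negative for small $\kappa$, by (\ref{pos}). Fixing such a $\kappa$, we obtain
\begin{equation}
U(Q)<U(Q_k)\quad\text{for } Q\in\gamma_k,\ Q\ne Q_k;\qquad\text{in particular } U(Q_k)>0 . \label{max}
\end{equation}

The vectors $J_1\theta_1$ and $J_1\theta_2$ are independent, as the periods show. We can therefore exchange two elements of any given basis of $V_1$ for $\theta_1$ and $\theta_2$ in such a way that $J_1$ is an isomorphism on the new span $W_1$. For $j\ge2$ we put $W_j=V_j$, and we define
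\begin{equation}
W=\bigoplus_{j=1}^r\rho_j\otimes W_j\subset\Omega . \label{W}
\end{equation}

Thus, by (\ref{dimB}), {\it the space $W$ has dimension $b\dim B$. It has a basis in which two elements have poles of order at most $2hn+1<12hb$, and all the others have poles of order at most $hb+1$.} For two generic punctures the latter can be taken to be single KN modes $\rho_j\omega^k$.

\section{Prescribing the monodromy}

Fix $p\in\Omega$ and elements $D_k\in H$, $N_k\in N$, for $k=1,\dots,b$. We look for $\pg\in\Gamma_0+p+W$ with $T_{\gamma_k}=D_kN_k$.

\subsection{The diagonal part}

The $J_j$ provide affine coordinates on $\Gamma_0+p+W$. Since $\exp:\hg\to H$ is onto, (\ref{T}) shows that this space contains a connection $\pg_*$ with the following two properties: $\D_{\gamma_k}=D_k$ for all $k$, and the $\rho_j$--component of $\pg_*$ is $O(x^{m_j})$ at each $Q_k$.

For $1\le l\le m_j$, let $\sigma_{kjl}\in W_j$ be the differential with zero periods such that
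\[
\sigma_{kjl}=d\big(\delta_{kk'}x^l+O(x^{m_j+1})\big)\quad\text{at }Q_{k'} .
\]
Introduce the weights
\[
\nu_1=0,\qquad \nu_j=m_j+\tfrac12\quad(j\ge2),
\]
and consider the connections
\begin{equation}
\begin{split}
\pg=\pg_*&-\rho\Big(\e^{-2h}\theta_1+\e^{-h}\theta_2+\e^{-1}\sum_k(t+c_{k11})\sigma_{k11}\Big)\\
&-\sum_k\sum_{j\ge2}\sum_{l=1}^{m_j}\e^{\nu_j-l}c_{kjl}\,\rho_j\sigma_{kjl}.
\end{split}\label{family}
\end{equation}
Here $1/\e$ runs through the positive multiples of the integer $1/\kappa$. The periods of $\pg-\pg_*$ then lie in $4\pi i\ZZ\rho$, so $\D_{\gamma_k}=D_k$ throughout the family.

We are left with $b\dim N$ parameters $c=(c_{kjl})$ and the same number of equations, $\N_{\gamma_k}=N_k$. We study these equations as $\e\to0$. All estimates below are uniform for $c$ in bounded sets, and $K$ denotes constants independent of $\e$.

\subsection{A contraction of the Lie algebra}

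Let $\Lambda_\e$ act on $\g_j$ as multiplication by $\e^{\nu_j}$. It commutes with $\ad\g_1$. In particular it preserves $\hg$, $\n$ and the grading by the height of roots. Put
\[
[a,a']_\e=\Lambda_\e^{-1}[\Lambda_\e a,\Lambda_\e a'] .
\]
If one of the entries lies in $\g_1$, this is the original bracket. If $a\in\g_i$ and $a'\in\g_j$ with $i,j\ge2$, the component in $\g_l$ is multiplied by $\e^{\nu_i+\nu_j-\nu_l}$. By the Clebsch--Gordan rule this component vanishes unless $m_l\le m_i+m_j$, and in that case the exponent is at least $1/2$.

Hence $[\ ,\ ]_\e$ converges to a bracket $[\ ,\ ]_0$ for which $\g_1$ acts as before and $\g_2\oplus\dots\oplus\g_r$ is an abelian ideal. This is a contraction in the sense of \cite{IW}. For all these brackets $\n$ is nilpotent of class at most $h-1$.

Fix $k$. Let $\tau_k\in H$ be the value of $\D^{-1}$ at $Q_k$, in the chart $x$, after continuation along $\gamma_k$. The map
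\[
S_k=\Lambda_\e^{-1}\Ad(\tau_k\e^\rho)^{-1}
\]
is a Lie algebra isomorphism from $\n$ to $(\n,[\ ,\ ]_\e)$, and it depends holomorphically on $c$.

By (\ref{phi}) and (\ref{family}), each simple root component of $\phi$ along $\gamma_k$ is the corresponding component for $\pg_*$ times a function of modulus $\exp(\e^{-2h}U+O(\e^{-h}))$. In the same way $\Ad\tau_k$ acts on each $E_{\alpha_i}$ by a factor of modulus $\exp(\e^{-2h}U(Q_k)+O(\e^{-h}))$. The other factors in $S_k$ grow only like powers of $1/\e$. So (\ref{max}) has two consequences:
\begin{itemize}
\item[(a)] $S_k\log N_k\to0$;
\item[(b)] on the part of $\gamma_k$ outside any fixed neighbourhood of $Q_k$, the form $S_k\phi$ tends to zero in $L^1$.
\end{itemize}

It remains to examine a small disc $|x|\le\delta$ about $Q_k$. Put $x=\e\xi$. The expansions of $\pg_*,\theta_1,\theta_2$ and $\sigma_{kjl}$ give
\[
-\int_0^x\pg\,dx=v_\e(\xi)\,\rho+\Lambda_\e a_\e(\xi),
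\]
where
\begin{align}
v_\e&=-\xi^{2h}\big(1+O(\e|\xi|)\big)+2\beta\xi^h\big(1+O(\e|\xi|)\big)
+(t+c_{k11})\xi+O(\e|\xi|^2),\label{veps}\\
a_\e&=\sum_{j\ge2}\rho_j\Big(\sum_{l=1}^{m_j}c_{kjl}\xi^l+O(\e^{1/2}|\xi|^{m_j+1})\Big).\label{aeps}
\end{align}
In (\ref{aeps}) we used the fact that the coefficients $\e^{\nu_j-l}$ in (\ref{family}) are bounded. The remainder in the $\rho_j$--component is therefore $O(x^{m_j+1})$ before division by $\e^{\nu_j}$. From (\ref{phi}),
\begin{equation}
S_k\phi=e^{v_\e}\,\Lambda_\e^{-1}\exp(\ad\Lambda_\e a_\e)E_+\,d\xi
=e^{v_\e}\exp(\ad_\e a_\e)E_+\,d\xi , \label{Sphi}
\end{equation}
where $\ad_\e$ refers to $[\ ,\ ]_\e$. Pointwise on $C$ this tends to
\begin{equation}
\phi_k=e^{v+c_{k11}\xi}\Big(E_++\sum_{j\ge2}\sum_{l=1}^{m_j}c_{kjl}\,\xi^l[\rho_j,E_+]\Big)d\xi . \label{limit}
\end{equation}

The convergence is dominated. On $C$ we have $\xi^{2h}=|\xi|^{2h}$, so for small $\delta$ and $|\e\xi|\le\delta$, (\ref{veps}) gives
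\[
\re v_\e\le K-\tfrac12|\xi|^{2h}.
\]
Next, $|a_\e|\le K(1+|\xi|)^h$ and the brackets $[\ ,\ ]_\e$ are bounded. The terms of order less than $h$ in the exponential series in (\ref{Sphi}) are thus bounded by a fixed polynomial in $|\xi|$. Finally, $\Lambda_\e a_\e$ is bounded on the disc, so the remainder of the series is at most
\[
K\,\|\Lambda_\e^{-1}\|\,|\Lambda_\e a_\e|^h\le K\e^{-h}\big(\e(1+|\xi|)^h\big)^h=K(1+|\xi|)^{h^2}.
\]

Together with (b), this proves that {\it along $\gamma_k$ the form $S_k\phi$ converges in $L^1$ to the form $\phi_k$ on $C$.}

\subsection{The unipotent part}

Define holomorphic maps $\Xi^\e=(\Xi^\e_1,\dots,\Xi_b^\e)$ from $\CC^{b\dim N}$ to $\n^b$ by
\[
\Xi^\e_k(c)=S_k\big(\log\N_{\gamma_k}-\log N_k\big).
\]
Their zeros are the solutions we seek. The element $S_k\log\N_{\gamma_k}$ is the logarithm of the parallel transport of $S_k\phi$ for the bracket $[\ ,\ ]_\e$. In a nilpotent algebra such a logarithm is a finite sum, with universal coefficients, of iterated integrals of multiple brackets of the form \cite{M}. It is therefore continuous in the bracket and, for the $L^1$ norm, in the form.

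Using (a), we conclude that $\Xi^\e$ converges locally uniformly to a map $\Xi$. Its component $\Xi_k$ is the logarithm of the transport of $d\N=-\phi_k\N$ along $C$, for the bracket $[\ ,\ ]_0$.

At $c=0$ we have $\phi_k=E_+df$ and $\N=\exp(-fE_+)$. The first relation in (\ref{moments}) gives $\Xi(0)=0$. Since $[\rho,E_+]=E_+$, the first variation of (\ref{limit}) is
\[
\delta\phi_k=\sum_{j=1}^r\sum_{l=1}^{m_j}\delta c_{kjl}\,\xi^l[\rho_j,E_+]\,df .
\]
The operator $\ad E_+$ is unchanged by the contraction, so variation of constants yields
\begin{align*}
\delta\Xi_k&=-\int_Ce^{f\ad E_+}\delta\phi_k\\
&=\sum_{j=1}^r\ \sum_{i,l=1}^{m_j}\frac{\delta c_{kjl}}{(i-1)!}
\Big(\int_C\xi^lf^{i-1}df\Big)(\ad E_+)^i\rho_j .
\end{align*}
In the basis (\ref{basis}) this linear map has one block for each pair $(k,j)$. By (\ref{moments}) every block is invertible.

A nondegenerate zero of a holomorphic map persists under locally uniform approximation. For every sufficiently small admissible $\e$, the map $\Xi^\e$ thus has a nondegenerate zero near $c=0$. At this point $\N_{\gamma_k}=N_k$ for all $k$, and the derivative of $(\N_{\gamma_k})_k$ with respect to $c$ is invertible.

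The variations of $c$ span the exact forms in $W$ and leave the $\D_{\gamma_k}$ fixed. By (\ref{T}), the derivative of $(\D_{\gamma_k})_k$ is invertible on the quotient of $W$ by the exact forms. The Jacobian of the full monodromy map is therefore block triangular and invertible. Different values of $\e$ give different connections, because their periods along $\gamma_2$ differ.

We have proved our main result. {\it Let $W$ be the space {\rm(\ref{W})}, of dimension $b\dim B$. For every $p\in\Omega$, the monodromy map
\[
\Gamma_0+p+W\longrightarrow\operatorname{Hom}(\pi_1,B)
\]
is onto. Each of its fibres contains infinitely many points at which the map is a local biholomorphism.}

\subsection{Optimality}

The image of a holomorphic map from a space of dimension less than $b\dim B$ has measure zero in $B^b$. So no smaller space can replace $W$, even for a single $p$.

Suppose next that the monodromy map is onto on a translate of a space of forms with poles of order at most $L\ge1$ on $Y$. Such a space has dimension at most $r(sL+g-1)$. Comparison with (\ref{dimB}) gives $sL+g-1\ge b(1+h/2)$, and hence $L>hb/2s$.

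Consequently, {\it the least number of modes that realizes all monodromies is exactly $b\dim B$. The least pole order that does so lies between $hb/2s$ and $12hb$, for every complex structure.} We do not claim that the constant $12$ is the best possible.

\section{Single--valued Toda fields}

\subsection{An arbitrary intertwiner}

The antichiral system is
\[
\bar\partial\bar\Q=-\bar\Q(\bar\pg-E_-),\qquad \bar\pg=\bar\Gamma_0+\bar p,\qquad \bar\Q(Q_0)=1 .
\]
As in \cite{AB}, it is independent of the chiral one, so the fields are complex. Its monodromy acts by $\bar\Q\to\bar T_\gamma\bar\Q$. The inverse $\bar\Q^{-1}$ satisfies a system of the form (\ref{DS}) on the conjugate surface, with positive and negative roots exchanged. We choose $\bar\Gamma_0$ accordingly. Section 4 then provides a space $\bar W$ with which the homomorphism $\gamma\mapsto\bar T_\gamma^{-1}\in B_-$ can be prescribed.

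Let $|i\rangle$ be the highest weight vectors of the fundamental representations. For any $M\in G$, the Leznov--Saveliev formula \cite{LS}
\begin{equation}
e^{-\varphi_i}=\langle i|\Q M\bar\Q|i\rangle \label{LSf}
\end{equation}
gives a solution of the Toda equations
\[
\partial\bar\partial\varphi_i=\exp\sum_j\alpha_i(\alpha_j^\vee)\varphi_j
\]
wherever the right--hand sides of (\ref{LSf}) are finite and nonzero.

These right--hand sides do not vanish identically, by a standard argument (compare \cite{F}). For fixed $\bar\Q$, the curve $\Q M\bar\Q B$ in $G/B$ lies generically in one cell $B_-w'B/B$. By (\ref{DS}), tangency to this cell requires $w'^{-1}\alpha_i>0$ for every $i$. Hence $w'=1$, and on this cell all the matrix elements in (\ref{LSf}) are nonzero.

The univalence condition of \cite{AB}, which makes the tensors (\ref{LSf}) single--valued, is
\begin{equation}
T_\gamma M\bar T_\gamma=M,\qquad\gamma\in\pi_1 . \label{univ}
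\end{equation}
It says that $\bar T_\gamma^{-1}=M^{-1}T_\gamma M$, and it forces $T$ to take values in
\[
B_M=B\cap MB_-M^{-1}.
\]
If $M\in BwB_-$, this group is conjugate to $B\cap wB_-w^{-1}$. Its dimension is $r+\ell(w)$, where $\ell(w)$ is the length of the Weyl group element $w$. Thus (\ref{univ}) defines a submanifold of $B^b\times B_-^b$ isomorphic to $B_M^b$, of codimension
\[
b\,\big(2\dim B-r-\ell(w)\big)=b\,\big(\dim G-\ell(w)\big).
\]
We pull it back by the local biholomorphisms of subsection 4.3.

This gives the following result. {\it Fix $M\in BwB_-$, arbitrary $p$ and $\bar p$, and any homomorphism $T:\pi_1\to B_M$. There are infinitely many pairs
\[
(\pg,\bar\pg)\in(\Gamma_0+p+W)\times(\bar\Gamma_0+\bar p+\bar W)
\]
that have chiral monodromy $T$, satisfy {\rm(\ref{univ})}, and have a neighbourhood in which {\rm(\ref{univ})} is equivalent to $b(\dim G-\ell(w))$ equations with independent differentials.}

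In particular, univalence puts no restriction on the classes of $p$ and $\bar p$ modulo $W$ and $\bar W$. By the implicit function theorem, each of these pairs varies holomorphically with $T\in B_M^b$ and with any finite set of further modes. Taking $p=\bar p=0$ gives single--valued fields with finitely many modes.

\subsection{The Liouville case}

Let $G=SL(2,\CC)$ and $Y=\{P_+,P_-\}$. Then $\dim W=4g+2$. In the notation of \cite{AB}, our monodromy matrices are
\[
T_\gamma=\begin{pmatrix}{\bf c}_\gamma&{\bf c}_\gamma^{-1}{\bf s}_\gamma\\0&{\bf c}_\gamma^{-1}\end{pmatrix},\qquad
\bar T_\gamma=\begin{pmatrix}\bar{\bf c}_\gamma&0\\ \bar{\bf c}_\gamma^{-1}\bar{\bf s}_\gamma&\bar{\bf c}_\gamma^{-1}\end{pmatrix}.
\]
The standard sector of that paper is $w=1$. There $M$ is adapted to the monodromy around $P_+$, which carries the label $0$ and has ${\bf c}_0^2\ne1$. The remaining conditions are
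\[
\bar{\bf c}_\gamma={\bf c}_\gamma^{-1},\qquad
{\bf s}_\gamma={\bf s}_0\frac{1-{\bf c}_\gamma^2}{1-{\bf c}_0^2},\qquad
\bar{\bf s}_\gamma=\bar{\bf s}_0\frac{1-\bar{\bf c}_\gamma^2}{1-\bar{\bf c}_0^2}.
\]
On the generators these are $6g+1$ independent equations in the monodromy data. They leave the character ${\bf c}$ and the two numbers ${\bf s}_0,\bar{\bf s}_0$ free.

Therefore {\it for every choice of these free data, the constraints of {\rm\cite{AB}} can be solved by adjusting $4g+2$ modes of each chirality, at points where their differentials are independent.}

The non--standard sector of Appendix C of \cite{AB} is the other Bruhat cell. There $B_M=B$, and subsection 5.1 shows that every triangular monodromy occurs, whether or not it is diagonalizable.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\subsection*{Appendix A}

We construct the function $F$ and the graph $\Sigma$ of subsection 3.2. We first build such a function on a deformed surface by gluing half--planes to a metric graph. We then use a topological argument to reach the prescribed complex structure. This strategy is related to Gupta's construction of half--plane quadratic differentials \cite{Gu}.

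\medskip\noindent{\it The graph.}
Let $\mathcal T$ be the Teichm\"uller space of $X$ with marked points $Y\cup\{Q_0\}$. We use Strebel's theorem \cite[\S23]{S} in the following form. On each $S\in\mathcal T$ there is a unique system of disjoint conformal discs in $S\setminus\{Q_0\}$, centred at the points of $Y$, that maximizes the product of the conformal radii. The punctured discs are swept out by closed horizontal trajectories, of length $1$, of a quadratic differential $q_S$. This differential has double poles on $Y$, at most a simple pole at $Q_0$, and no other poles. The complement of the discs is a graph $\Sigma_S$ made of horizontal segments, and it is a deformation retract of $S\setminus Y$.

As vertices of $\Sigma_S$ we take $Q_0$ and the zeros of $q_S$. All of them except possibly $Q_0$ have valence at least $3$. Since the Euler characteristic is $1-b$, there are at most $3b-1$ edges.

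As $\mathcal T$ is contractible, we can choose a tangent direction at each $P\in Y$ continuously in $S$. This fixes flat coordinates $(\xi,\eta)\in\RR/\ZZ\times(0,\infty)$ on the punctured disc about $P$, with $e^{2\pi i(\xi+i\eta)}$ as the conformal coordinate.

These coordinates depend continuously on $S$, locally uniformly on the discs. Indeed, if $S_i\to S$, the uniformizing maps of the discs form a normal family. Any limit is extremal for $S$, because slightly shrunk extremal discs of $S$ can be transplanted to $S_i$ with nearly the same radii. Uniqueness identifies the limit. It follows that $q_S$ is continuous as well (see also \cite{Zv}).

Let $\chi$ be the distance along $\Sigma_S$ to the nearest vertex. Let $\chi_P(\xi)$ be its restriction to the boundary $\eta=0$ of the disc about $P$. This function has slopes $\pm1$, and it has $n_P\le6b-2$ maxima per period, one for each side of an edge on that boundary.

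Vertical projection onto $\Sigma_S$ does not increase lengths, so $\chi$ is also the distance to the vertex set in the flat metric of $S$. Hence $\chi_P(\xi)$ differs by at most $\eta$ from the flat distance between the point $(\xi,\eta)$ and the vertex set. The latter is continuous in $S$. Therefore $\chi_P$ is continuous in $S$ for the uniform norm.

\medskip\noindent{\it Foldings.}
A {\it folding} at $P$ is a nondecreasing function $\lambda:\RR\to\ZZ$, considered up to its values at the jumps, such that
\begin{equation}
\lambda(\xi+1)=\lambda(\xi)+2n,\qquad \chi_P'=(-1)^\lambda\ \text{ a.e.},\qquad \int_0^1\lambda\,d\xi=0 . \label{fold}
\end{equation}
These conditions imply $|\lambda-2n\xi|\le4n$. We give foldings the topology of $L^1(0,1)$.

Let $\lambda_0$ be an integer--valued function with the required parity, jumping by $1$ at each corner of $\chi_P$ and nowhere else. Put $e=n-n_P\ge1$. The foldings are exactly the functions
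\[
\lambda=\lambda_0+2\sum_{l=1}^{e}\lfloor\xi-y_l\rfloor,\qquad
y_1\le\dots\le y_e\le y_1+1,\qquad 2\sum_l y_l=\int_0^1\lambda_0\,d\xi .
\]
They form a nonempty simplex, whose barycentric coordinates are the $e$ cyclic gaps between the $y_l$.

Choose a folding at each $P$. Complete the graph of $\pi\lambda$ by vertical segments at its jumps. Given $(\xi,\eta)$, define $y>0$ by $1+2\pi ny=e^{2\pi n\eta}$. By monotonicity there is a unique point $(\sigma,\Theta)$ on the completed graph with
\begin{equation}
\sigma+y\Theta=(1+2\pi ny)\,\xi . \label{res}
\end{equation}
This point is locally Lipschitz in $(\xi,\eta)$ and depends continuously on $\lambda$. Put
\[
\Phi(\xi,\eta)=\chi_P(\sigma)+iy\,e^{-i\Theta}.
\]
The shift $\xi\to\xi+1$ adds $(1,2\pi n)$ to $(\sigma,\Theta)$, so $\Phi$ is periodic. Along the completed graph $d\chi_P=e^{-i\Theta}d\sigma$. Differentiating (\ref{res}), we find almost everywhere
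\begin{equation}
\begin{split}
d\Phi&=e^{2\pi n\eta-i\Theta}\big(d\xi+(i+a)\,d\eta\big),\\
a&=2\pi n\xi-\Theta=\frac{2\pi n\sigma-\Theta}{1+2\pi ny}.
\end{split} \label{dPhi}
\end{equation}
Here $a$ is real and $|a|\le4\pi n$. Since $\sigma-\xi=ya$, the boundary value of $\Phi$ is $\chi$. The functions on the different discs therefore join to a locally Lipschitz function on $S\setminus Y$.

Give the surface the complex structure in which $d\xi+(i+a)d\eta$ has type $(1,0)$. Its dilatation with respect to $S$ is bounded in terms of $n$ alone. By the measurable Riemann mapping theorem \cite{AhB}, it defines a point $\Psi\in\mathcal T$ whose Teichm\"uller distance from $S$ is at most a constant $R_n$.

In this structure $\Phi$ is holomorphic off $Y$, by (\ref{dPhi}). At each $P$ it tends to infinity with winding number $-n$, so it has a pole of order $n$. On $\Sigma_S$ it equals $\chi$. Thus $\Phi$ and $\Sigma_S$ have the required properties on the surface $\Psi$.

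\medskip\noindent{\it Reaching the given surface.}
Let $\mathcal B\subset\mathcal T$ be the closed ball of radius $R>R_n$ about $X$. By Teichm\"uller's theorem we can identify $\mathcal T$ with a Euclidean space in such a way that $X$ is the origin and the lines through the origin are Teichm\"uller geodesics, parametrized by length.

Let $\mathcal Z$ be the set of surfaces $S\in\mathcal B$ equipped with a folding at each puncture. The foldings are monotone and uniformly bounded on $[0,1]$, and the conditions (\ref{fold}) are closed. Hence $\mathcal Z$ is a compact metric space. The projection $\Pi:\mathcal Z\to\mathcal B$ is onto, and its fibres are products of simplices.

The map $\Psi:\mathcal Z\to\mathcal T$ is continuous. Indeed, along a convergent sequence the Beltrami coefficients converge almost everywhere and are uniformly bounded away from modulus $1$, so \cite{AhB} applies.

We now use the coincidence theorem of Eilenberg and Montgomery \cite{EM}. If a continuous map $\Pi$ from a compact metric space onto a closed Euclidean ball has acyclic fibres, then every continuous map between the same spaces agrees with $\Pi$ at some point. Apply this to $\Pi-\Psi$ followed by the radial retraction onto $\mathcal B$. At a coincidence point one of two things happens:
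\begin{itemize}
\item $\Psi=0$;
\item $|\Pi|=R$ and $\Psi$ is a negative multiple of $\Pi$.
\end{itemize}
In the second case the distance between $\Pi$ and $\Psi$ would exceed $R_n$, which is impossible. Hence $\Psi=X$, and we take $F=\Phi$ and $\Sigma=\Sigma_S$. The edges lie in $F^{-1}(\RR)$, so they are piecewise analytic on $X$.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\subsection*{Appendix B}

We prove (\ref{moments}) for large $\beta$. Both properties are unaffected by a positive rescaling of $\xi$ and by multiplication of $f$ by a nonzero constant. In this appendix we write $\e=1/\beta$. After rescaling $\xi$ and $t$ we may take
\[
df=\exp\big(-(\xi^h-1)^2/\e^2+t\xi\big)\,d\xi .
\]
We keep $t$ bounded and let $\e\to0$.

\medskip\noindent{\it The vanishing of the integral.}
Up to exponentially small terms, only neighbourhoods of $\xi=1$ and $\xi=\zeta$ contribute. In both of them we use the coordinate $y=\xi^h-1$. Thus
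\[
\xi_+(y)=(1+y)^{1/h},\qquad \xi_-(y)=\zeta\xi_+(y),
\]
\[
df=e^{-y^2/\e^2}A_\pm(y)\,dy,\qquad A_\pm=e^{t\xi_\pm}\xi_\pm' .
\]
Let $I_\pm$ be the integrals over the two neighbourhoods in the direction of increasing $y$. The incoming ray is traversed in the opposite direction, so
\[
\frac1{\sqrt\pi\,\e}\int_Cdf\ \longrightarrow\ A_+(0)-A_-(0)=\frac{e^t-\zeta e^{\zeta t}}h ,
\]
locally uniformly in $t$. The limit is not identically zero, and it vanishes at $t_0=2\pi i/(h(1-\zeta))$. By Hurwitz's theorem there is $t=t(\e)\to t_0$ with $\int_Cdf=0$. We make this choice. Then $I_+/I_-$ differs from $1$ by an exponentially small amount.

\medskip\noindent{\it A normal form.}
For $A=A_\pm$ we claim that there is a polynomial $R(z,\e)$, with coefficients bounded in $t$, such that the substitution $y=\psi(z)=z+\e^2R(z,\e)$ gives
\begin{equation}
e^{-y^2/\e^2}A(y)\,dy=K(\e)\,e^{-z^2/\e^2}\Big(1+O\big((|z|+\e)^h\big)\Big)dz . \label{nf}
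\end{equation}
The logarithm of the new amplitude is
\[
-2zR-\e^2R^2+\log A(z+\e^2R)+\log(1+\e^2\partial_zR),
\]
which is holomorphic near $(z,\e)=(0,0)$. Adding $a\,z^k\e^{d-1-k}$ to $R$ changes it by
\[
a\big(-2z^{k+1}\e^{d-1-k}+kz^{k-1}\e^{d+1-k}\big)
\]
plus terms of total degree greater than $d$. We proceed by increasing $d$ and, for each $d$, by decreasing $k$. This removes all monomials of degree less than $h$ that contain $z$, and proves (\ref{nf}).

Deform the contour so that $z$ is real in the two neighbourhoods. This moves the ends of the two segments by $O(\e^2)$, in a region where the integrand is exponentially small. Divide $f$ by $-I_-$, and put
\[
z=\e u,\qquad E(u)=\pi^{-1/2}\int_u^\infty e^{-u'^2}du' .
\]
The function $f$ vanishes at both ends of $C$. So in both neighbourhoods
\[
f=E(u)+O(\e^h),\qquad df=\Big(1+O\big(\e^h(1+|u|)^h\big)\Big)dE .
\]

\medskip\noindent{\it The determinants.}
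Let $m\le h-1$ and $w(\xi)=\sum_{l=1}^ma_l\xi^l$, with $\max|a_l|=1$. Let $w_l$ be the Taylor coefficients at $z=0$ of
\[
w\big(\xi_+(\psi_+(z))\big)-w\big(\xi_-(\psi_-(z))\big).
\]
For $1\le i\le m$ the preceding estimates give
\begin{equation}
\int_Cw\,f^{i-1}df=\sum_{l=0}^{m-1}\e^lw_l\int_{-\infty}^\infty u^lE^{i-1}E'\,du+O(\e^m). \label{mom}
\end{equation}

The real $m\times m$ matrix of integrals on the right is invertible. Indeed, a nonzero real polynomial in $u$ of degree less than $m$ changes sign at most $m-1$ times. Since $E$ is strictly monotone, some nonzero polynomial in $E$ of degree less than $m$ changes sign at exactly the same points. The product of the two polynomials has nonzero integral against $E'du$.

Suppose now that the determinant of size $m$ in (\ref{moments}) vanishes along a sequence $\e\to0$. For each term of the sequence choose a normalized $w$ for which the left side of (\ref{mom}) vanishes for all $i$. Then $w_l=O(\e^{m-l})$ for $l<m$. A subsequence converges to a nonzero polynomial $w$. Since $\psi_\pm$ tend to the identity, the polynomial
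\[
w(\xi)-w(\zeta\xi)=\sum_{l=1}^m(1-\zeta^l)a_l\xi^l
\]
vanishes to order $m$ at $\xi=1$. It also vanishes at $\xi=0$ and has degree at most $m$, so it is zero. But $\zeta^l\ne1$ for $1\le l\le h-1$, which forces $w=0$, a contradiction. Hence all the determinants in (\ref{moments}) are nonzero for small $\e$.

\end{document}
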